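# Unfaithful summands of the Jones representation of the braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which irreducible Hecke algebra representations of the braid group $B_n$ are faithful. We construct a nontrivial braid that acts trivially in every irreducible representation whose Young diagram has fewer than $n/4$ boxes outside its first row or outside its first column. Consequently a faithful representation with a generic quadratic relation has dimension exponential in $n$. For two-row diagrams we improve $1/4$ to $5/16$, so that asymptotically at least five eighths of the irreducible summands of the Jones representation are unfaithful. The proofs use a decomposition of tensor space by the number of points absorbed by blocks of strands.

## 1. Introduction

The Hecke algebra $H_n$ is the quotient of the group algebra of $B_n$ over $\mathbb Q(q)$ by the relation $(\sigma_1-1)(\sigma_1+q)=0$. Its irreducible representations $S^\lambda$ are indexed by the partitions $\lambda$ of $n$. In our convention $S^{(n)}$ is trivial and $S^{(n-1,1)}$ is the reduced Burau representation. The direct sum of the two-row representations $S^{(n-m,m)}$ is the Jones, or Temperley–Lieb, representation [Jon].

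It is a long-standing problem whether these representations are faithful. A nontrivial kernel of the Jones representation would give a nontrivial knot with trivial Jones polynomial [Big3, Ito]. By a theorem of Long [Lon], the problem reduces to the individual summands: a finite direct sum of representations has central kernel only if one of its summands does.

Little is known about the individual summands. The Burau representation is unfaithful for $n\ge5$ [Moo, LP, Big1], and hence so are its exterior powers, which correspond to hooks. It was recently shown to be faithful for $n=4$ [BBB]. Rectangular diagrams factor, up to scalars, through the mapping class group of the sphere [Jon]. To our knowledge, hooks and rectangles are the only diagrams that were known to give unfaithful representations.

The first remaining case is $(n-2,2)$. It is a natural candidate for a faithful summand, because it arises by specializing the Lawrence–Krammer–Bigelow representation [Law], which is faithful for generic parameters [Big2, Kra]. In this paper we show that $S^{(n-2,2)}$ is unfaithful for $n\ge9$, and we settle the question for all diagrams within a linear distance of a row or a column.

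### 1.1. Hecke representations

Write $\lambda'$ for the conjugate partition, and set
$$\delta(\lambda)=\min(n-\lambda_1,\ n-\lambda_1').$$

**Theorem 1.1.** *Let $m\ge1$ and $n\ge4m+1$. There is a nontrivial braid in $B_n$ which acts trivially on $S^\lambda$ for every partition $\lambda$ of $n$ with $\delta(\lambda)\le m$.*

The faithful Lawrence–Krammer–Bigelow representation has dimension $\binom n2$, and its generators satisfy a cubic relation. Theorem 1.1 shows that nothing comparable is possible with a quadratic relation.

**Corollary 1.2.** *Let $n\ge5$, and let $\rho$ be a faithful complex representation of $B_n$. Suppose that $(\rho(\sigma_1)-\alpha)(\rho(\sigma_1)-\beta)=0$, where $\alpha,\beta\in\mathbb C^*$ and $\alpha/\beta$ is not a root of unity. Then $\dim\rho\ge2^{\lfloor n/8\rfloor}$.*

### 1.2. Temperley–Lieb representations

For two-row diagrams the range can be enlarged. Set
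$$\mu(n)=\sum_{i\ge0}\left\lfloor\frac{n-1}{4\cdot5^i}\right\rfloor .$$

**Theorem 1.3.** *Let $n\ge5$. There is a nontrivial braid in $B_n$ which acts trivially on $S^{(n-m,m)}$ for every $m\le\mu(n)$. Moreover*
$$\mu(n)\ge\frac{5n}{16}-\log_5n-3 .$$

The Jones representation has $\lfloor n/2\rfloor+1$ summands, so asymptotically at least five eighths of them are unfaithful. We do not decide whether the Jones representation itself is faithful. That question now rests on the summands with $\mu(n)<m<n/2$.

### 1.3. Absorbed points

Part of our argument has a parallel in Ikeda's construction of homological representations of framed braid groups [Ike]. He replaces the punctures of a disk by holes with marked arcs, and allows configuration points to end on these arcs. The configuration space is then stratified by the number of points that the holes have absorbed [Ike, Section 3.6]. Each stratum is the product of a configuration space of absorbed points and a configuration space of fewer points in the open surface. Thus the other strata are governed by Lawrence representations with fewer points.

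We use a similar decomposition of tensor space, with holes that are filled by blocks of strands. We construct braids that act trivially unless every hole has absorbed a prescribed number of points. When the total number of points is small, at most one point is then left in the open surface. The braiding of the holes is then seen only through the Burau representation, where a kernel is available.

The Hecke specialization enters through one fact: a single strand can hold at most one point. This allows the conditions on different holes to be imposed together. We carry out the argument in tensor coordinates, where the decomposition is a direct sum.

The only unfaithfulness result we use is Bigelow's theorem for five strands [Big1]. Producing kernel elements as commutators is a standard device; see [LP, Big1, CF]. Ren [Ren] has recently used the Burau kernel in a related way, in connection with a counterexample to the wrapping number conjecture.

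## 2. Braids and tensor spaces

### 2.1. Pushing the last strand

Let $P_n$ be the pure braid group, and write $[x,y]=xyx^{-1}y^{-1}$. Denote by $F_a\subset P_{a+1}$ the kernel of the map that forgets the last strand. It is the free group on
$$u_j=\sigma_a\cdots\sigma_{j+1}\,\sigma_j^2\,\sigma_{j+1}^{-1}\cdots\sigma_a^{-1},\qquad j=1,\dots,a .$$
The subgroup $B_a\subset B_{a+1}$ acts on $F_a$ by conjugation. This is the Artin action, which is faithful and fixes $u_1\cdots u_a$ (see [KT, Chapter 1]).

A *block* is an interval $I=\{c+1,\dots,c+b\}\subset\{1,\dots,a\}$. Let $G_I\subset F_a$ be the free factor generated by the $u_j$ with $j\in I$. For $x\in F_b$, let $x_I\in G_I$ be its image under $u_j\mapsto u_{c+j}$. Explicitly,
$$x_I=\tau\,\mathrm{sh}^c(x)\,\tau^{-1},\qquad \tau=\sigma_a\sigma_{a-1}\cdots\sigma_{c+b+1},\tag{2.1}$$
where $\mathrm{sh}^c$ is the shift $\sigma_i\mapsto\sigma_{i+c}$. In the braid $x_I$, every block disjoint from $I$ moves as a parallel cable.

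**Lemma 2.1.** *There is a nontrivial element $\xi\in F_4\subset P_5$ which lies in the kernel of the Burau representation and has all pairwise linking numbers equal to zero.*

**Proof.** The kernel $K$ of the Burau representation of $B_5$ is nontrivial [Big1]. It lies in $P_5$, as one sees by setting $q=1$. By taking determinants, its elements have exponent sum zero. The center of $P_5$ is generated by the full twist, so a nontrivial element $\kappa\in K$ is not central in $P_5$.

The group $P_5$ is generated by $B_5$-conjugates of $\sigma_4^2$. After conjugating $\kappa$, we may therefore assume that $\xi=[\kappa,\sigma_4^2]\ne1$. Both $K$ and $F_4$ are normal in $P_5$, so $\xi\in K\cap F_4$. The linking numbers of $\xi$ vanish because it is a commutator of pure braids. ∎

### 2.2. Spaces of configurations of points

From now on we work over $\mathbb Q(q^{1/4})$ and put $v=q^{1/2}$. Fix $N\ge1$, and let $V$ have basis $e_0,\dots,e_N$. The generator $\sigma_r$ acts on the factors $r$ and $r+1$ of $V^{\otimes n}$ by Jimbo's matrix [Jim]:
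$$
e_i\otimes e_j\longmapsto
\begin{cases}
e_i\otimes e_i& (i=j),\\
v\,e_j\otimes e_i&(i<j),\\
v\,e_j\otimes e_i+(1-q)\,e_i\otimes e_j&(i>j).
\end{cases}
$$
This action factors through $H_n$.

We say that the basis vector $e_{i_1}\otimes\cdots\otimes e_{i_n}$ has a *point* on strand $r$ if $i_r\ne0$. Let $W_{n,m}$ be the span of the basis vectors with exactly $m$ points. It is a subrepresentation, and we use the following standard facts (see [Mat]).

- $W_{n,0}$ is trivial, and $W_{n,1}$ is a sum of $N$ copies of the unreduced Burau representation.
- If $\lambda$ has at most $N+1$ rows and $n-\lambda_1=m$, then $S^\lambda$ is a summand of $W_{n,m}$. Indeed, $W_{n,m}$ contains the permutation module of content $\lambda$.

### 2.3. Colored strands

Let $N=1$, and let $V_d$ be the irreducible module of highest weight $d$ over the quantum group $U$ of $\mathfrak{sl}_2$. Then $V=V_1$. Up to a scalar for each generator, the action above is given by the braiding of $U$-modules. These scalars play no role for braids of exponent sum zero.

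For a tensor product of highest weight modules, write $(\,\cdot\,)_m$ for the weight space lying $m$ simple roots below the highest weight. Thus $W_{n,m}=(V^{\otimes n})_m$. For Verma modules, this weight space is a twisted homology group of the configuration space of $m$ points in the punctured disk, relative to the configurations that meet a marked point of the boundary [Mar]. This explains the word "point".

We need only the following standard properties of the braiding (see [Kas, JK, Mar]).

**(U1)** The braiding is $U$-linear and natural. In particular, if a block of strands moves as a parallel cable in a pure braid, then this braid commutes with every $U$-endomorphism of the corresponding tensor factor.

**(U2)** A pure braid with vanishing pairwise linking numbers acts trivially on the line $(V_{d_1}\otimes\cdots\otimes V_{d_r})_0$.

**(U3)** For $d\ge1$, the action of $B_r$ on $(V_d^{\otimes r})_1$ is, up to a scalar for each generator, the unreduced Burau representation with parameter $q^d$.

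## 3. Gluing along one strand

### 3.1. Admissible pairs

**Definition 3.1.** Fix $N$. A pair $(a,k)$ of positive integers is *admissible* if there is a nontrivial $x\in F_a$ which acts trivially on $W_{a+1,m}$ for all $m\le k$. We call $x$ a *witness* for $(a,k)$.

A witness has exponent sum zero, because it lies in the Burau kernel. If it is regarded as an element of $B_n$ with $n\ge a+1$, then it acts trivially on $W_{n,m}$ for all $m\le k$. By Lemma 2.1, the pair $(4,1)$ is admissible for every $N$.

**Proposition 3.2.** *If $(a,k)$ and $(b,l)$ are admissible, then so is $(a+b,k+l)$.*

**Proof.** Let $x$ and $y$ be witnesses. Put $I=\{1,\dots,a\}$ and $J=\{a+1,\dots,a+b\}$. The elements $x_I$ and $y_J$ are nontrivial and lie in different factors of $F_{a+b}=G_I*G_J$. Hence $[x_I,y_J]\ne1$.

By (2.1), this commutator is conjugate to $[x,y']$, where
$$y'=\tau^{-1}y_J\tau,\qquad \tau=\sigma_{a+b}\cdots\sigma_{a+1}.$$
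The braid $x$ involves only the strands in $L=\{1,\dots,a+1\}$. The braid $y'$ involves only the strands in $R=\{a+1,\dots,a+b+1\}$, and it is conjugate to $y$ in the braid group of these strands.

Consider the operators $A=x-1$ and $B=y'-1$ on $V^{\otimes(a+b+1)}$. The operator $A$ preserves the number of points in $L$, and it kills every basis vector with at most $k$ points in $L$. Likewise $B$ preserves the number of points in $R$, and it kills every basis vector with at most $l$ points in $R$.

The sets $L$ and $R$ have one strand in common, and this strand holds at most one point. So a basis vector with at least $k+1$ points in $L$ and at least $l+1$ points in $R$ has at least $k+l+1$ points in total. It follows that $AB=BA=0$ on $W_{a+b+1,m}$ for $m\le k+l$. Hence $x$ and $y'$ commute on these spaces, and $[x_I,y_J]$ is a witness for $(a+b,k+l)$. ∎

### 3.2. Proofs of Theorem 1.1 and Corollary 1.2

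**Proof of Theorem 1.1.** Take $N=n$. Since $(4,1)$ is admissible, Proposition 3.2 shows that $(4m,m)$ is admissible. A witness $x\in B_{4m+1}\subset B_n$ acts trivially on $W_{n,j}$ for all $j\le m$. Hence it acts trivially on every $S^\lambda$ with $n-\lambda_1\le m$.

The representation $S^{\lambda'}$ is isomorphic to the contragredient of $S^\lambda$, twisted by the character $\sigma_i\mapsto-q$. Since $x$ has exponent sum zero, it acts trivially on these $S^{\lambda'}$ as well. ∎

**Lemma 3.3.** *We have $\dim S^\lambda\ge2^{\lfloor\delta(\lambda)/2\rfloor}$.*

**Proof.** We use induction on $n$, and we may assume $\delta(\lambda)\ge2$. Removing a box lowers $\delta$ by at most one. By the branching rule, $\dim S^\lambda$ is the sum of the dimensions for the diagrams obtained by removing a corner.

If $\lambda$ has at least two corners, the bound follows from the induction hypothesis. Otherwise $\lambda$ is a rectangle with both sides at least two. Removing its corner gives a diagram with two corners. So $\dim S^\lambda$ is a sum of two terms $\dim S^\nu$ with $\delta(\nu)\ge\delta(\lambda)-2$, and the bound follows again. ∎

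**Proof of Corollary 1.2.** After twisting by a character, $\rho$ factors through the Hecke algebra at $q=-\beta/\alpha$. This parameter is not a root of unity. So the algebra is semisimple, and its irreducible modules are the specializations of the Specht modules, which are free over $\mathbb Z[q^{\pm1}]$ (see [Mat]).

Apply Theorem 1.1 with $m=\lfloor(n-1)/4\rfloor$. The resulting braid has exponent sum zero, and it acts trivially on every specialized Specht module with $\delta(\lambda)\le m$. As $\rho$ is faithful, it must contain a summand with $\delta(\lambda)\ge m+1\ge n/4$. Lemma 3.3 gives the bound. ∎

## 4. Braiding the holes

In this section $N=1$. Our goal is the following statement, which gains one point over five applications of the same pair in Proposition 3.2.

**Proposition 4.1.** *If $(a,k)$ is admissible and $a>2k$, then $(5a,5k+1)$ is admissible.*

Fix a witness $x\in F_a$. Divide the first $5a$ of the $5a+1$ strands into consecutive blocks $I_1,\dots,I_5$ of size $a$. Put $x_i=x_{I_i}$ and
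$$C=[x_1,[x_2,[x_3,[x_4,x_5]]]]\in F_{5a}.$$
Let $\Gamma\in P_{5a}\subset P_{5a+1}$ be obtained from the braid $\xi$ of Lemma 2.1 by replacing each strand with $a$ parallel strands. Since $F_{5a}$ is normal in $P_{5a+1}$, the commutator $[\Gamma,C]$ lies in $F_{5a}$. We will show that it is the required witness.

### 4.1. Stratification by absorbed points

Decompose one block into isotypic components:
$$V^{\otimes a}=\bigoplus_{0\le j\le a/2}M_j\otimes V_{a-2j},$$
where $M_j$ is the multiplicity space. On the $j$-th summand the block behaves as a single hole of weight $a-2j$, and we say that it has *absorbed $j$ points*. For the five blocks and the last strand we obtain
$$
W_{5a+1,m}=\bigoplus_{j_1,\dots,j_5}\Big(\bigotimes_{i=1}^5M_{j_i}\Big)\otimes\big(V_{a-2j_1}\otimes\cdots\otimes V_{a-2j_5}\otimes V\big)_{m-j_1-\dots-j_5}.\tag{4.1}
$$
This is the counterpart of the stratification described in Section 1.3. By (U1), the braid $\Gamma$ preserves each summand. It acts trivially on the spaces $M_{j_i}$ and on the last factor $V$, and it acts by the colored braid $\xi$ on $V_{a-2j_1}\otimes\cdots\otimes V_{a-2j_5}$.

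Let $\Pi$ be the projection of $V^{\otimes a}$ onto the summands with $j\ge k$. Write $\Pi_i$ for this projection applied to the block $I_i$.

**Lemma 4.2.** *The braid $x$ commutes with $\Pi\otimes1$ and acts trivially on $\ker\Pi\otimes V$.*

**Proof.** The braid $x$ acts $U$-linearly, and it is trivial on $W_{a+1,m}$ for $m\le k$. So it is trivial on the isotypic components of highest weight at least $a+1-2k$. Hence the image of $x-1$ lies in the isotypic components of smaller highest weight.

Every constituent of $\ker\Pi$ has highest weight at least $a-2k+2$. Therefore every constituent of $\ker\Pi\otimes V$ has highest weight at least $a-2k+1$. It follows that $x-1$ vanishes on $\ker\Pi\otimes V$, and that its image lies in the complementary submodule $\operatorname{im}\Pi\otimes V$. ∎

**Lemma 4.3.** *The braids $\Gamma$ and $C$ commute on $W_{5a+1,m}$ for $m\le5k+1$.*

**Proof.** By (U1), the braid $x_i$ commutes with $\Pi_h$ for $h\ne i$. By (2.1) and Lemma 4.2, it also commutes with $\Pi_i$, and it acts trivially on $\ker\Pi_i$. The braid $\Gamma$ commutes with all the $\Pi_i$. So we may work on a joint eigenspace of $\Pi_1,\dots,\Pi_5$ in $W_{5a+1,m}$.

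Suppose that some $\Pi_i$ vanishes on this eigenspace. Then $x_i$ acts trivially on it, and hence so does the iterated commutator $C$.

Otherwise the eigenspace is the sum of the terms in (4.1) with $j_i\ge k$ for all $i$. We claim that $\Gamma$ acts trivially on each such term. Since $m\le5k+1$, at most one point is not absorbed. The term is therefore built from the spaces
$$(V_{a-2j_1}\otimes\cdots\otimes V_{a-2j_5})_p\qquad\text{with}\qquad p+\sum_{i=1}^5(j_i-k)\le1 .$$
If $p=0$, then $\xi$ acts trivially by (U2). If $p=1$, then all the $j_i$ are equal to $k$. The five holes then have the same weight $a-2k\ge1$, and $\xi$ acts trivially by (U3).

Thus on every joint eigenspace, one of the two braids acts as the identity. ∎

### 4.2. The commutator is nontrivial

**Lemma 4.4.** *We have $[\Gamma,C]\ne1$.*

**Proof.** Put $G_i=G_{I_i}$, and let $z_i$ be the product of the generators of $G_i$ in increasing order. The subgroup $H=\langle z_1,\dots,z_5\rangle$ is free of rank five. The group $F_{5a}=G_1*\cdots*G_5$ is obtained by amalgamating $H$ with each $G_i$ along $\langle z_i\rangle$.

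Conjugation by $\Gamma$ restricts on $H$ to the Artin action of $\xi$, which has the form $z_i\mapsto w_iz_iw_i^{-1}$. The linking numbers of $\xi$ vanish, so we can choose $w_i\in[H,H]$. Since $\Gamma$ is a cable, it acts on the whole of $G_i$ as conjugation by an element $\tilde w_i\in w_i\langle z_i\rangle$.

Write $C$ in normal form in the free product $\langle x_1\rangle*\cdots*\langle x_5\rangle$:
$$C=y_1y_2\cdots y_r .$$
Here $y_s$ is a nonzero power of $x_{i(s)}$, and consecutive indices are different. All five indices occur, because $C$ is nontrivial and becomes trivial when any one $x_i$ is set equal to $1$. No $y_s$ lies in $\langle z_{i(s)}\rangle$, because $y_s$ is nontrivial and has exponent sum zero. We have
$$
\Gamma C\Gamma^{-1}=\tilde w_{i(1)}\,y_1\,(\tilde w_{i(1)}^{-1}\tilde w_{i(2)})\,y_2\cdots(\tilde w_{i(r-1)}^{-1}\tilde w_{i(r)})\,y_r\,\tilde w_{i(r)}^{-1}.
$$
Both displayed expressions are reduced with respect to the amalgam.

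Suppose that $\Gamma C\Gamma^{-1}=C$. By the normal form theorem for graphs of groups [Ser, Chapter I, §5], the letters of $H$ in corresponding positions lie in the same double cosets of the edge groups. Hence
$$w_i^{-1}w_j\in\langle z_i\rangle\langle z_j\rangle$$
whenever $i$ and $j$ occur as consecutive indices. Since $w_i^{-1}w_j\in[H,H]$, abelianizing gives $w_i=w_j$. All five indices occur in the word, so all the $w_i$ are equal to one element $w$.

Thus $\xi$ acts on $H$ as conjugation by $w$. It fixes $z_1\cdots z_5$, so $w$ is a power of $z_1\cdots z_5$. As $w\in[H,H]$, we get $w=1$. The Artin action is faithful, so $\xi=1$, which is a contradiction. ∎

**Proof of Proposition 4.1.** By Lemmas 4.3 and 4.4, the braid $[\Gamma,C]\in F_{5a}$ is a witness for $(5a,5k+1)$. ∎

### 4.3. Proof of Theorem 1.3

Put $a_i=4\cdot5^i$ and $k_i=1+5+\dots+5^i$. Then $a_i>2k_i$, and
$$(a_0,k_0)=(4,1),\qquad (a_{i+1},k_{i+1})=(5a_i,5k_i+1).$$
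By Lemma 2.1 and Proposition 4.1, every pair $(a_i,k_i)$ is admissible.

Let $b=\lfloor(n-1)/4\rfloor$, and write $b=\sum_id_i5^i$ with $0\le d_i\le4$. By Proposition 3.2, the pair $(4b,\sum_id_ik_i)$ is admissible. We have $4b+1\le n$ and
$$\sum_id_ik_i=\sum_{j\ge0}\left\lfloor\frac b{5^j}\right\rfloor=\mu(n).$$
A witness, regarded as an element of $B_n$, acts trivially on $W_{n,m}$ for all $m\le\mu(n)$. Hence it acts trivially on $S^{(n-m,m)}$ for these $m$.

Finally, $b\ge(n-4)/4$ and $\sum_id_i\le4(\log_5n+1)$. Therefore
$$\mu(n)=\frac{5b-\sum_id_i}{4}\ge\frac{5n}{16}-\log_5n-3 .$$
∎
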